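\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{cor*}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Ent}{\operatorname{Ent}}

\begin{document}

\title{Sublinear Growth and the Cohomology of Flat Fiber Bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Banagl proved that the real Leray-Serre spectral sequence of a flat bundle
with closed fiber collapses if the holonomy acts by isometries. We show that
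it suffices for the exterior powers of the differential of the holonomy to
grow sublinearly in the word length. The base and the holonomy group are
arbitrary, the fiber is any compact manifold, and the action need only be
bi-Lipschitz. The threshold is optimal in every fiber dimension at least
three. The proof replaces harmonic forms by almost invariant closed forms,
which are obtained from an entropy estimate for a random walk. We also show
that sublinear growth of the differential itself suffices in dimensions at
most four, but not in general.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A flat fiber bundle is determined by its holonomy, an action of the
fundamental group of the base on the fiber. Banagl \cite[Theorem 5.1]{banagl}
proved that the real Leray-Serre spectral sequence of a flat, smooth bundle of
closed manifolds with oriented fiber collapses if the holonomy is isometric.
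He also observed, using an example of Milnor, that some restriction on the
holonomy is necessary. We determine how fast the holonomy may distort the
fiber before collapse can fail.

Let a finitely generated group $G$, with word length $|\cdot|$, act on a
compact Riemannian manifold $F$ by diffeomorphisms, or merely by bi-Lipschitz
homeomorphisms. The distortion of $q$-dimensional volumes is measured by
\[ \lambda_q(n)=\max_{|g|\le n}\ \operatorname*{ess\,sup}_{x\in F}
   \|\Lambda^q D_xg\|. \]
For an isometric action, all $\lambda_q$ are identically $1$. By \emph{row
$q$} of a spectral sequence we mean the groups $E_r^{\bullet,q}$, $r\ge2$.

\begin{thm*} (See Theorem \ref{thm.main}.)
Let $F$ be a compact, smooth manifold of dimension $m\ge3$, and let $E\to B$
be a flat bundle over a connected CW complex, with fiber $F$ and holonomy in
$G$. If
\[ \lambda_q(n)=o(n)\quad\text{for } 1\le q\le (m-1)/2, \]
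then the rational and real Leray-Serre spectral sequences collapse at $E_2$,
so that
\[ H^k(E;\Q)\cong\bigoplus_{p+q=k}H^p(B;\bH^q(F;\Q)). \]
More precisely, if $\lambda_q(n)=o(n)$ for a single $q$, $1\le q\le m$, then
no nonzero differential enters row $q$ or leaves row $m-q$.
\end{thm*}

The group need not be amenable, the action need not preserve a volume, and $F$
may be nonorientable or have a boundary. The growth condition is best
possible.

\begin{thm*} (See Theorem \ref{thm.linear}.)
For every $m\ge3$, there is a real analytic, volume preserving action of
$\Z^2$ on a closed $m$-manifold such that $\lambda_q(n)=O(n)$ for all $q$,
and such that, for the associated bundle over $T^2$, a nonzero differential
enters each of the rows $1,\ldots,m-2$.
\end{thm*}

Since $\lambda_q\le\lambda_1^q$, the first theorem yields a criterion that
involves only Lipschitz constants.

\begin{cor*}
If $\lambda_1(n)=o(n^{1/k})$, then no nonzero differential enters the rows
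$0,\ldots,k$, and the spectral sequence collapses provided $m\le 2k+2$. In
particular, sublinear growth of the differential implies collapse for $m\le4$.
\end{cor*}

One might hope that $\lambda_1(n)=o(n)$ implies collapse in every dimension.
This is false, so the exterior powers in the theorem are really needed.

\begin{thm*} (See Theorem \ref{thm.examples}.)
There are volume preserving actions of $\Z^2$ on closed manifolds, of each of
the following kinds, whose spectral sequence over $T^2$ does not collapse:
\begin{enumerate}
\item a $C^\infty$ action with $\lambda_1(n)=o(n)$;
\item for odd $k\ge3$, a $C^{k-1}$ action with $\lambda_1(n)=O(n^{1/k})$
and a nonzero differential entering row $k$;
\item for even $k\ge2$, a $C^{k-1}$ action with $\lambda_1(n)=O(n^{1/k})$ in
dimension $3k+3$.
\end{enumerate}
\end{thm*}

Thus the exponent $1/k$ for row $k$ is exact whenever $k$ is odd. Let
$\gamma_m$ be the supremum of those $\gamma$ for which
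$\lambda_1(n)=O(n^\gamma)$ forces collapse in fiber dimension $m$. Taking
products with tori in (3), we obtain
\[ \gamma_3=\gamma_4=1,\qquad
   \frac{2}{m-1}\le\gamma_m\le\frac{3}{m-8}\quad(m\ge9). \]
We do not determine $\gamma_m$ exactly for $m\ge5$, nor the exact Lipschitz
exponent for the even rows $k\ge2$.

Banagl's argument rests on the Hodge decomposition of the fiber, which is not
equivariant for the actions considered here. We show instead that cohomology
classes have closed representatives which are almost invariant in the
$L^1$-norm. To find them, we write a closed $(m-q)$-form as the barycenter of
a probability measure on the total space of $\Lambda^qTF$ and let this measure
evolve under a random walk on $G$. The relevant entropy grows only
logarithmically, even if $G$ has exponential growth. The use of entropy
increments to control functions of sublinear growth is due to Erschler and
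Karlsson \cite{ek} and to Benjamini, Duminil-Copin, Kozma and Yadin
\cite{bdky}. Lemma \ref{lem.times} is an analog of a theorem of Ganguly, Lee
and Peres \cite{glp} on diffusive times for stationary random graphs; in our
setting it follows from Hardy's inequality.

Let us relate these results to earlier work. Dai \cite{dai} and M\"uller
\cite{mueller} proved collapse for certain flat Riemannian submersions. In the
isometric case, much more than collapse is now known. Extending a theorem of
Deligne and Sullivan \cite{ds}, Chatterji, Mislin and Pittet \cite{cmp} showed
that a flat principal bundle over a finite complex, whose structure group is a
compact connected Lie group, becomes trivial on a finite cover. This implies
Banagl's theorem by a transfer argument. Our theorem cannot be obtained in this
way, because the bundles it covers need not be virtually trivial (Example
\ref{ex.twistor}). Hirsch and Thurston \cite{ht} showed that a holonomy
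invariant probability measure makes the real cohomology of the base inject into
that of the total space. This concerns row $0$, and Proposition
\ref{prop.retraction} may be viewed as a version of their averaging in higher
degrees. Our statements on row $0$, which also settle the case $m\le2$, are
essentially classical. The growth of differentials was proposed as an
invariant by D'Ambra and Gromov \cite{dg}; see Polterovich \cite{polterovich}
for lower bounds in symplectic geometry. Under amenability assumptions,
sublinear growth of cocycles is known to yield almost invariant points and
sections \cite{ctv,bn}. The examples of linear growth are associated with
Goldman's flat Heisenberg bundles \cite{goldman}.

\section{Growth Functions and Bounded Forms}
\label{sec.forms}

Let $F$ be a compact, smooth Riemannian $m$-manifold, $m\ge1$, not necessarily
connected. A group $G$ acts on $F$ by homeomorphisms which, together with their
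inverses, are locally Lipschitz. Such maps preserve null sets, are
differentiable almost everywhere, and obey the chain rule almost everywhere.
The functions $\lambda_q$ are nondecreasing, $\lambda_q\ge1$ for
$0\le q\le m$, and $\lambda_0=1$.

\begin{defn}
An action of a finitely generated group is \emph{slow in degree $q$}, where
$1\le q\le m$, if $\lambda_q(n)=o(n)$. It is \emph{slow in degree $0$} if
$\log\lambda_m(n)=o(n)$. An action of an arbitrary group is slow in degree $q$
if its restriction to every finitely generated subgroup is.
\end{defn}

These conditions depend neither on the metric nor on the generators, and they
pass to subgroups. A comparison of singular values gives
\begin{equation}\label{eq.singular}
 \lambda_q\le\lambda_1^q,\qquad \lambda_m\le\lambda_q^{m/q}\qquad(1\le q\le m).
\end{equation}
In particular, an action which is slow in some degree is slow in degree $0$.

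\emph{Until Theorem \ref{thm.main}, we assume that $F$ is closed and oriented
and that $G$ preserves the orientation.} Let $\Omega^\bullet$ be the complex of
$L^\infty$ differential forms on $F$ whose distributional exterior derivative
is again $L^\infty$. These are Whitney's flat forms
\cite[Chapters IX, X]{whitney}; to avoid a clash of terminology we call them
\emph{bounded forms}. We use the following standard facts. Bounded forms satisfy
the Leibniz rule, Stokes' theorem and the Poincar\'e lemma, and pullback by a
bi-Lipschitz homeomorphism commutes with $d$. They are thus the global sections
of a fine resolution of the constant sheaf $\R$, on which $G$ acts by
$g\eta=(g^{-1})^*\eta$. Consequently, $\Omega^\bullet$ is connected to the
singular cochain complex of $F$ by $G$-equivariant quasi-isomorphisms. The
pairing $\int_F\eta\wedge\omega$ is $G$-invariant and induces Poincar\'e
duality. Cohomology has real coefficients unless indicated otherwise.

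\begin{lemma}\label{lem.finite}
If the action is slow in degree $q$, then a normal subgroup of finite index in
$G$ acts trivially on $H^q(F)$ and on $H^{m-q}(F)$.
\end{lemma}
\begin{proof}
By duality it suffices to consider $H^q(F)$, and the case $q=0$ is clear. Let
$q\ge1$, and let $A$ be the invertible integer matrix by which some $g\in G$
acts on $H^q(F)$. Using the norm induced by the $L^\infty$-norm of forms, we see
that $\|A^n\|=o(n)$. The eigenvalues of $A$ have modulus at most one, so they are
roots of unity by Kronecker's theorem, and there is no nontrivial Jordan block.
Hence $A$ has finite order. A torsion group of invertible integer matrices is
finite, as it injects under reduction modulo $3$.
\end{proof}

\section{Almost Invariant Closed Forms}

This section is devoted to the proof of the following result.

\begin{prop}\label{prop.almost}
Suppose that $G$ is finitely generated and acts trivially on $H^{m-q}(F)$, and
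that the action is slow in degree $q$. Then every class in $H^{m-q}(F)$ has a
sequence of closed representatives $\omega^{(i)}\in\Omega^{m-q}$ such that
\[ \|g\omega^{(i)}-\omega^{(i)}\|_{L^1}\longrightarrow0
   \quad\text{for every } g\in G. \]
\end{prop}

Fix a smooth, closed representative $\omega$ and a finite, symmetric generating
set $S$ containing the identity. Put
\[ P=\frac1{|S|}\sum_{s\in S}s,\qquad \omega_n=P^n\omega. \]
Every $\omega_n$ is closed and cohomologous to $\omega$. The required sequence
will be a subsequence of $(\omega_n)$.

Normalize the volume of $F$ to be $1$. Let $X$ be the total space of
$\Lambda^qTF$, and let $\ell$ be the product of the Riemannian volume and the
Lebesgue measure of the fibers. After discarding an invariant null set of $F$,
we have an action of $G$ on $X$ by the maps $\Lambda^qDg$. Since
$\det\Lambda^qDg$ is a fixed nonnegative power of $\det Dg$, there is a constant
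$c=c(m,q)$ such that the pushforward measures satisfy
\begin{equation}\label{eq.jacobian}
 g\ell\le\lambda_m(|g|)^c\,\ell.
\end{equation}
Define the $q$-vector field $v_\omega$ by
$\eta\wedge\omega=\eta(v_\omega)\operatorname{vol}$. Let $\mu_0$ be the
probability measure on $X$ obtained by choosing $x\in F$ uniformly, and then a
point of the unit ball about $v_\omega(x)$ uniformly. It has bounded density with
respect to $\ell$ and is supported in $X_R=\{v\in X: |v|\le R\}$ for some $R$.
For every $L^\infty$ form $\eta$ of degree $q$,
\[ \int_X\eta(v)\,d(g\mu_0)(v)=\int_F g^*\eta\wedge\omega
   =\int_F\eta\wedge g\omega. \]
With $\mu_n=P^n\mu_0$, it follows that
\begin{equation}\label{eq.barycenter}
 \|s\omega_n-\omega_n\|_{L^1}\le\int_X|v|\,d|s\mu_n-\mu_n|\qquad(s\in S).
\end{equation}
We identify these measures with their densities and set
\[ \delta_n=\max_{s\in S}\big\|\sqrt{s\mu_n}-\sqrt{\mu_n}\big\|_{L^2(\ell)}. \]
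By the Cauchy-Schwarz inequality, $|s\mu_n-\mu_n|(X)\le2\delta_n$. Below, $C$
denotes constants that are independent of $n$ and $N$.

\begin{lemma}\label{lem.entropy}
For all $N\ge1$,
\[ \sum_{n<N}\delta_n^2\le C\big(1+\log\lambda_m(N)+\log\lambda_q(N)\big). \]
\end{lemma}
\begin{proof}
Let $\Ent(\mu|\nu)=\int\log(\mu/\nu)\,d\mu$ denote relative entropy. Recall
that $\Ent(\mu|\nu)\ge\|\sqrt\mu-\sqrt\nu\|_{L^2}^2$ for probability measures.
Let $g_n$ be the product of $n$ independent, uniformly distributed elements of
$S$, so that $\mu_n=\mathbb E\,g_n\mu_0$. Put
\[ J_n=\mathbb E\,\Ent(g_n\mu_0|\mu_n),\qquad
   I_n=\frac1{|S|}\sum_{s\in S}\Ent(s\mu_n|\mu_{n+1}). \]
These numbers are finite, since $g_n\mu_0\le|S|^n\mu_n$ and
$s\mu_n\le|S|\mu_{n+1}$. We have
\[ \Ent(sg_n\mu_0|\mu_{n+1})=\Ent(g_n\mu_0|\mu_n)
   +\int\log\frac{s\mu_n}{\mu_{n+1}}\,d(sg_n\mu_0). \]
Averaging over $s$ and $g_n$ gives $J_{n+1}=J_n+I_n$, and $J_0=0$. As $S$
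contains the identity, the triangle inequality through $\sqrt{\mu_{n+1}}$ gives
$\delta_n^2\le4|S|I_n$. Hence $\sum_{n<N}\delta_n^2\le4|S|J_N$.

Let $\nu$ be the normalized restriction of $\ell$ to $X_{R\lambda_q(N)}$. For
$|g|\le N$, the measure $g\mu_0$ is supported in this set, and by
\eqref{eq.jacobian},
\[ g\mu_0\le C\,\lambda_m(N)^c\,\lambda_q(N)^{\binom mq}\,\nu. \]
The lemma now follows from
\[ J_N=\mathbb E\,\Ent(g_N\mu_0|\nu)-\Ent(\mu_N|\nu)
   \le\mathbb E\,\Ent(g_N\mu_0|\nu).\qedhere \]
\end{proof}

The word length of $g_n$ may grow linearly in $n$. We therefore measure the
displacement of the walk in the orbits on $X$, and not in the group. On the set
$GX_R$, which carries all our measures, define
\[ u(v)=1+\min\{|g| : gv\in X_R\}. \]
Then, for $s\in S$,
\begin{equation}\label{eq.u}
 u\ge1,\qquad |u(sv)-u(v)|\le1,\qquad |v|\le R\,\lambda_q(u(v)).
\end{equation}
Put $y_n=\|u\|_{L^2(\mu_n)}$, so that $y_0=1$ and $y_n\le n+1$. Since
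$\|u\|_{L^2(s\mu_n)}\le2y_n$, the Cauchy-Schwarz inequality yields
\begin{equation}\label{eq.cs}
 \int u\,d|s\mu_n-\mu_n|
 =\int u\,\big|\sqrt{s\mu_n}-\sqrt{\mu_n}\big|
   \big(\sqrt{s\mu_n}+\sqrt{\mu_n}\big)\,d\ell\le3\delta_ny_n.
\end{equation}

\begin{lemma}\label{lem.times}
If $q\ge1$, then $n\delta_n^2+y_n^2/n$ is bounded along a subsequence.
\end{lemma}
\begin{proof}
Let $w_s=u^2\circ s-u^2$. Then $|w_s|\le3u$ and
$w_{s^{-1}}=-w_s\circ s^{-1}$. By the symmetry of $S$ and \eqref{eq.cs},
\[ y_{n+1}^2-y_n^2=\frac1{|S|}\sum_{s}\int w_s\,d\mu_n
 =\frac1{2|S|}\sum_s\int w_s\,d(\mu_n-s^{-1}\mu_n)\le\frac92\delta_ny_n. \]
Therefore $y_{n+1}\le y_n+3\delta_n$, and $y_n\le1+3\sum_{i<n}\delta_i$. By
Lemma \ref{lem.entropy} and \eqref{eq.singular},
$\sum_{n\le N}\delta_n^2\le C\log N$ for $N\ge2$. Hardy's inequality
\[ \sum_{n=1}^N\Big(\frac1n\sum_{i<n}\delta_i\Big)^2\le4\sum_{i<N}\delta_i^2 \]
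then shows that
\[ \sum_{n=1}^N\frac1n\Big(n\delta_n^2+\frac{y_n^2}{n}\Big)\le C\log N. \]
This would be impossible if the expression in parentheses tended to infinity.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop.almost}]
Every element of $G$ is a bounded operator on $L^1$ forms. So it suffices to find
a subsequence along which the right-hand side of \eqref{eq.barycenter} tends to
zero for all $s\in S$.

If $q=0$, then all the measures are supported in $X_R$, and the right-hand side
is at most $2R\delta_n$. By Lemma \ref{lem.entropy},
$\sum_{n<N}\delta_n^2=o(N)$, whence $\liminf\delta_n=0$.

Let $q\ge1$ and $\eps>0$. By \eqref{eq.u} and $\lambda_q(n)=o(n)$, there is a
constant $C_\eps$ with $|v|\le\eps u(v)+C_\eps$. By \eqref{eq.cs},
\[ \int|v|\,d|s\mu_n-\mu_n|\le3\eps\,\delta_ny_n+2C_\eps\delta_n. \]
Along the subsequence of Lemma \ref{lem.times}, which does not depend on $\eps$,
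the product $\delta_ny_n$ is bounded and $\delta_n\to0$. As $\eps$ is arbitrary,
the proof is complete.
\end{proof}

\section{The Spectral Sequence of a Flat Bundle with Slow Holonomy}

We have no control over the convergence of the forms $\omega^{(i)}$. None is
needed, because a purely algebraic splitting suffices for the spectral sequence.

\begin{prop}\label{prop.retraction}
If the action of $G$ is slow in degree $q$, then there is a $G$-equivariant linear
map $\rho:\Omega^q\to H^q(F)$ with $\rho(\eta)=[\eta]$ for all closed $\eta$.
\end{prop}
\begin{proof}
Assume first that $G$ is finitely generated. The subgroup $G_0$ provided by Lemma
\ref{lem.finite} is then finitely generated as well. Choose bases $\{a_j\}$ of
$H^q(F)$ and $\{b_j\}$ of $H^{m-q}(F)$ which are dual under the Poincar\'e
pairing. Apply Proposition \ref{prop.almost} to $G_0$ and $b_j$ to obtain forms
$\omega_j^{(i)}$. Extend the limit of convergent sequences to a linear functional
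$\operatorname{Lim}$ on the vector space of all real sequences, and put
\[ \rho_0(\eta)=\sum_j\Big(\operatorname{Lim}_i\int_F\eta\wedge\omega_j^{(i)}
   \Big)a_j. \]
For closed $\eta$ the sequences are constant, and $\rho_0(\eta)=[\eta]$. For
arbitrary $\eta\in\Omega^q$ and $g\in G_0$,
\[ \int_F(g\eta-\eta)\wedge\omega_j^{(i)}
 =\int_F\eta\wedge\big(g^{-1}\omega_j^{(i)}-\omega_j^{(i)}\big)
 \longrightarrow0. \]
Thus $\rho_0$ is $G_0$-equivariant, and we let $\rho$ be the average of
$g\rho_0g^{-1}$ over $G/G_0$.

In general, choose such a map $\rho_\Gamma$ for each finitely generated subgroup
$\Gamma\subset G$. These subgroups form a directed set. Extend the limit to a
linear functional on all real nets over this set, and put
$\rho(\eta)=\operatorname{Lim}_\Gamma\rho_\Gamma(\eta)$, coordinatewise. This
map is equivariant, since $\rho_\Gamma(g\eta)=g\rho_\Gamma(\eta)$ as soon as
$g\in\Gamma$.
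\end{proof}

Let $B$ be a connected CW complex with a homomorphism $\pi_1B\to G$. The
associated flat bundle is $E=\widetilde B\times_{\pi_1B}F\to B$. A nonnegatively
graded cochain complex $A^\bullet$ of $G$-modules determines the double complex
\[ \Hom_{\pi_1B}\big(C_p(\widetilde B),A^q\big), \]
and hence a spectral sequence with $E_2^{p,q}(A)=H^p(B;H^q(A))$. It is natural
in $A$, and equivariant quasi-isomorphisms induce isomorphisms from $E_2$ on.
When $A$ is the singular cochain complex of $F$, this is the Leray-Serre spectral
sequence of $E\to B$. We now drop the standing assumption of Section
\ref{sec.forms}.

\begin{thm}\label{thm.main}
Let a group $G$ act by bi-Lipschitz homeomorphisms on a compact, smooth
$m$-manifold $F$, and let $E\to B$ be a flat bundle over a connected CW complex
with fiber $F$ and holonomy in $G$. Consider its Leray-Serre spectral sequence
with rational or real coefficients.
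\begin{enumerate}
\item If the action is slow in degree $q$, then all differentials $d_r$,
$r\ge2$, with target in row $q$ or with source in row $m-q$ vanish.
\item If the action is slow in all degrees $0\le q\le(m-1)/2$, then the spectral
sequence collapses at $E_2$.
\end{enumerate}
\end{thm}
\begin{proof}
We begin with three reductions. The rational spectral sequence is a direct summand
of the real one, because $\Q$ is a direct summand of $\R$. If $F$ has a boundary,
then it is an equivariant retract of its double, so its spectral sequence is a
direct summand of that of the double. Finally, an action on a closed manifold lifts
canonically to an orientation preserving action on the orientation cover, and the
transfer exhibits the real cochains of the manifold as an equivariant direct summand
of those of the cover. These constructions change the $\lambda_q$ at most by
constant factors. So we may assume that $F$ is closed and oriented, that $G$
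preserves the orientation, and that the spectral sequence is $E_r(\Omega^\bullet)$.

(1) Let $A$ be the complex consisting of $H^q(F)$ in degree $q$. Its spectral
sequence has a single row, so its differentials vanish for $r\ge2$. The map $\rho$
of Proposition \ref{prop.retraction} kills exact forms. It is therefore an
equivariant chain map $\Omega^\bullet\to A$, and it induces an isomorphism on row
$q$ of $E_2$. Suppose that no nonzero differential enters row $q$ before page $r$.
Then $E_r^{p,q}$ is a subspace of $E_2^{p,q}$, and $\rho_*$ is injective on it.
Since $\rho_*d_r=d_r\rho_*=0$, no nonzero differential enters on page $r$ either.

Next, let $D^i=\Hom_\R(\Omega^{m-i},\R)$ be the algebraic dual complex. With
suitable signs, integration defines an equivariant chain map
$\Omega^\bullet\to D^\bullet$, which is a quasi-isomorphism by Poincar\'e duality.
Let $A'$ consist of $H^q(F)^*$ in degree $m-q$. The transpose of $\rho$ is an
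equivariant chain map $A'\to D^\bullet$ inducing an isomorphism on $H^{m-q}$. Thus
every element of $E_2^{p,m-q}(\Omega^\bullet)\cong E_2^{p,m-q}(D^\bullet)$ comes
from the spectral sequence of $A'$, and is a permanent cycle.

(2) Consider a differential from row $a$ to row $b$, where $0\le b<a\le m$. Since
$b+(m-a)\le m-1$, one of the numbers $b$ and $m-a$ is at most $(m-1)/2$. Now apply
(1).
\end{proof}

In view of \eqref{eq.singular}, this proves the first theorem and the corollary of
the introduction. For $m\le2$, only subexponential growth of the Jacobians is
required. This, too, is optimal: the growth is never more than exponential, and
Milnor's flat circle bundle, see \cite[Section 6]{banagl}, does not collapse, nor
does its product with a circle.

\section{Flat Bundles with Linear Growth}

At linear growth, differentials of arbitrarily high order appear.

\begin{thm}\label{thm.linear}
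For every $k\ge1$, there is a real analytic, volume preserving action of $\Z^{2k}$
on a closed manifold $F$ of dimension $2k+1$ such that $\lambda_q(n)=O(n)$ for all
$q$, and such that
\[ d_{2k}:E_{2k}^{0,2k}\longrightarrow E_{2k}^{2k,1} \]
is nonzero for the associated bundle over $T^{2k}$. For $k=1$ and the fiber
$F\times T^{m-3}$, the same growth bounds hold, and a nonzero $d_2$ enters each of
the rows $1,\ldots,m-2$.
\end{thm}
\begin{proof}
Let $N$ be the Heisenberg group of dimension $2k+1$, with center $Z$ and integer
lattice $\Gamma$. Left translation by $\Gamma$ on $F=N/\Gamma$ factors through
$\Gamma/(\Gamma\cap Z)=\Z^{2k}$. In a right invariant frame, the differential of
$g$ is $\Ad(g)=1+\operatorname{ad}(\log g)$. The second summand is nilpotent, of
rank at most one and of norm $O(|g|)$, where $|g|$ is the length in $\Z^{2k}$.
Hence the volume is preserved and all exterior powers grow at most linearly.

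The substitution $(h,x)\mapsto(h,h^{-1}x)$ on $N\times F$ identifies the total
space $E=\Gamma\backslash(N/Z\times F)$ with
$(\Gamma\backslash N)\times_Z(N/\Gamma)$. This is a circle bundle over
$T^{2k}\times T^{2k}$. It has a connection form $z$ with
$dz=\sigma_F-\sigma_B$, where $\sigma_B$ and $\sigma_F$ are constant symplectic
forms on the two factors. Let $\Lambda_B$ and $\Lambda_F$ be the algebras of
constant forms on these factors. Filter $\Lambda_B\otimes\Lambda_F\otimes\Lambda(z)$
by the degree in $\Lambda_B$. Its inclusion into the de Rham complex of $E$ is an
isomorphism on $E_2$, because $\Lambda_F\otimes\Lambda(z)$ computes $H^\bullet(F)$
and the holonomy acts trivially on $H^\bullet(F)$.

Let $0\ne x\in\Lambda_F^1$. By the Lefschetz decomposition, the span $A$ of
$x,\sigma_Fx,\ldots,\sigma_F^{k-1}x$ is a $k$-dimensional direct summand of the
$\R[\sigma_F]$-module $\Lambda_F$. Therefore
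$\Lambda_B\otimes A\otimes\Lambda(z)$ is a direct summand of the filtered complex.
Its $E_2$-term consists of the rows $1$ and $2k$, which are freely generated over
$\Lambda_B$ by $x$ and by $z\sigma_F^{k-1}x$. The equation
\[ d\Big(z\sum_{i=0}^{k-1}\sigma_B^i\sigma_F^{k-1-i}x\Big)
   =(\sigma_F^k-\sigma_B^k)x=-\sigma_B^kx \]
shows that $d_{2k}\ne0$. Multiplying the fiber by a torus with trivial action
tensors the spectral sequence with the cohomology of that torus. This gives the
last statement.
\end{proof}

\section{Equivariant Cohomology}

Since the base in Theorem \ref{thm.main} is arbitrary, it may be a classifying
space. We obtain the following extension of \cite[Theorem 7.1]{banagl}, where the
action is isometric and $G$ is the fundamental group of a closed, aspherical
manifold.

\begin{thm}
Let a discrete group $G$ act by bi-Lipschitz homeomorphisms on a compact, smooth
$m$-manifold $F$. If the action is slow in all degrees $q\le(m-1)/2$, then
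\[ H^k_G(F;\Q)\cong\bigoplus_{p+q=k}H^p(G;H^q(F;\Q)), \]
and likewise with real coefficients.
\end{thm}
\begin{proof}
The Borel construction $EG\times_GF\to BG$ is a flat bundle with holonomy $G$.
\end{proof}

Read in the opposite direction, Theorem \ref{thm.main} gives topological lower
bounds for growth.

\begin{cor}
Suppose that $G$ is finitely generated and $1\le q\le m$. If some $G$-invariant
class in $H^{m-q}(F;\Q)$ does not extend to $H^{m-q}_G(F;\Q)$, then
$\limsup\lambda_q(n)/n>0$.
\end{cor}
\begin{proof}
Such a class supports a nonzero differential leaving row $m-q$.
\end{proof}

\section{Examples: Sublinear Growth of the Differential}

Our remaining examples are built from cocycles which are homotopically nontrivial,
but whose derivatives grow slowly. These are supplied by two lemmas, which are
proved in the appendix.

\begin{lemma}\label{lem.smooth}
There are $\alpha\in T^3$ and a $C^\infty$ map $A:T^3\to SU(2)$ of degree one such
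that the products $A_n(y)=A(y+(n-1)\alpha)\cdots A(y+\alpha)A(y)$ satisfy
$\|DA_n\|_\infty=o(n)$.
\end{lemma}

For the second lemma, let $k\ge2$, and choose $j\in\{0,1\}$ so that $l=k+1+j$ is
even. Fix a badly approximable vector $\alpha\in\R^k$, that is,
\begin{equation}\label{eq.bad}
 \operatorname{dist}(n\alpha,\Z^k)\ge c_0|n|^{-1/k}\qquad(0\ne n\in\Z)
\end{equation}
in the maximum norm, with $c_0>0$. Such vectors exist \cite[Chapter II]{schmidt}.
Put $\T=S^1\times T^k$ and $M=\T\times\R^j$, and consider on $M$ the flow
\[ \varphi_t(\theta,y,w)=(\theta+t,\,y+t\alpha,\,w). \]

\begin{lemma}\label{lem.flow}
There are a smooth map $\psi_0:M\to S^l$ of degree one and a lift of $\varphi_t$ to
a $C^{k-1}$ flow $\Phi_t$ of isometric automorphisms of the Euclidean vector bundle
$V=\psi_0^*TS^l$, such that the covariant derivative of
$\Phi_t:V\to\varphi_t^*V$, taken with the pullback connection, is uniformly
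$O((1+|t|)^{1/k})$. If $j=1$, then over $|w|\ge1$ the map $\psi_0$ is constant and
$\Phi_t$ is the product lift.
\end{lemma}

We shall detect differentials as follows. Write $\theta_1,\theta_2$ both for the
coordinates of $T^2$ and for the corresponding classes in $H^1(T^2)$.

\begin{lemma}\label{lem.detect}
Let $E\to T^2$ be a bundle with fiber $F$, and let $a\in H^q(E)$ satisfy
$\theta_1\theta_2a=0$. If the image of $a$ in the coinvariants $H^q(F)_{\Z^2}$ is
nonzero, then $d_2:E_2^{0,q+1}\to E_2^{2,q}$ is nonzero.
\end{lemma}
\begin{proof}
Poincar\'e duality on $T^2$ identifies $E_2^{2,q}$ with $H^q(F)_{\Z^2}$, so the
product $\theta_1\theta_2\cdot a|_F$ is nonzero in $E_2^{2,q}$. Its image in
$E_2^{2,q}/\operatorname{im}d_2=E_\infty^{2,q}\subset H^{q+2}(E)$ is
$\theta_1\theta_2a=0$.
\end{proof}

\begin{thm}\label{thm.examples}
There are volume preserving actions of $\Z^2$ on closed manifolds $F$ such that
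$d_2:E_2^{0,q+1}\to E_2^{2,q}$ is nonzero over $T^2$, with the following
properties.
\begin{enumerate}
\item $F=T^6\times S^7$, the action is $C^\infty$, $\lambda_1(n)=o(n)$, and $q=6$.
\item For any odd $k\ge3$: the action is $C^{k-1}$, $\lambda_1(n)=O(n^{1/k})$, and
$q=k$.
\item For any even $k\ge2$: the action is $C^{k-1}$, $\lambda_1(n)=O(n^{1/k})$,
$q=k+1$, and $\dim F=3k+3$.
\end{enumerate}
\end{thm}
\begin{proof}
In each case, $x_i$ denotes the top class of the torus with coordinate $y_i$.

(1) Regard $S^7$ as the unit sphere in $\mathbb C^2\oplus\mathbb C^2$. With
$(\alpha,A)$ as in Lemma \ref{lem.smooth}, let the $i$-th generator act on
$(y_1,y_2,v_1,v_2)\in T^3\times T^3\times S^7$ by replacing $(y_i,v_i)$ with
$(y_i+\alpha,A(y_i)v_i)$. This action preserves the volume, and $\lambda_1(n)=o(n)$.
The total space $E$ is the sphere bundle of the external sum of two copies of a real
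rank $4$ bundle over $T^4$ with Euler number $\pm1$. The Euler class vanishes on the
sphere bundle, so $\theta_1\theta_2x_1x_2=0$ in $H^8(E)$. The invariant class
$x_1x_2$ is a basis of $H^6(F)$, and Lemma \ref{lem.detect} applies.

The other two cases follow a common pattern. Let $Y=\T\times\T\times Y'$, with $Y'$
closed, and let $(t_1,t_2)\in\R^2$ act by $\varphi_{t_i}$ on the $i$-th factor $\T$,
whose coordinates are $(\theta_i,y_i)$. We shall pull back $V$, with its flow, to
equivariant Euclidean bundles over $Y$, and let $E\to Y$ be an associated bundle with
compact fiber. The map $(\theta_1,\theta_2):E\to T^2$ is $\R^2$-equivariant, so it is
the flat bundle of the action of $\Z^2$ on its fiber $F$ over $0$. With respect to the
horizontal and vertical spaces of $E\to Y$, the differential of $t\in\R^2$ is block
triangular. The diagonal blocks are orthogonal, and the remaining block is
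$O((1+|t|)^{1/k})$ by Lemma \ref{lem.flow}. Thus the action preserves the volume and
$\lambda_1(n)=O(n^{1/k})$.

(2) Here $j=0$. Let $Y'=S^1$, with coordinate $u$. Let $V_1,V_2,V_3$ be the pullbacks
of $V$ under the maps $(\theta_1,y_1)$, $(\theta_2,y_2)$, $(\theta_2+u,y_2)$ to $\T$.
The group $\R^2$ acts on them through $\Phi_{t_1},\Phi_{t_2},\Phi_{t_2}$, respectively.
Their Euler classes are $2\theta_1x_1$, $2\theta_2x_2$ and $2(\theta_2+u)x_2$. Let
\[ E=\operatorname{Isom}^+(V_1,V_3)\times_YS(V_2) \]
be the fiber product of the bundle of orientation preserving linear isometries and the
sphere bundle. In $H^\bullet(E)$ we have $\theta_1x_1=(\theta_2+u)x_2$ and
$\theta_2x_2=0$. Multiplying the first relation by $\theta_2$ gives
$\theta_1\theta_2x_1=0$. By Lemma \ref{lem.detect}, it remains to find an invariant
class $\beta\in H_k(F)$ with $\langle x_1,\beta\rangle\ne0$.

By Hopf's theorem, $\psi_0$ factors up to homotopy through the product of
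$\operatorname{id}_{S^1}$ with a map $T^k\to S^k$. Hence $V$ can be trivialized over
$\{0\}\times T^k$ in such a way that $\Phi_1(y,v)=(y+\alpha,A(y)v)$, where
$A:T^k\to SO(l)$ factors up to homotopy through $S^k$. In particular, $A$ induces zero
on $H_i$ for $0<i<k$. Let $Q\to\T$ be the oriented orthonormal frame bundle of $V$, and
let $\beta'\in H_k(Q)$ be the image of $A_*[T^k]$ under the inclusion of a fiber. The
flow $\Phi_t$ is a homotopy in $Q$ from $y\mapsto(y,1)$ to $y\mapsto(y+\alpha,A(y))$.
The homology classes of these two maps differ by $\beta'$, so $\beta'=0$.

Now $F=T^k\times Q\times S^k$, where $Q$ lies over the coordinates $(u,y_2)$. Let
$\beta$ be the class of the first factor. The second generator of $\Z^2$ acts only on
the connected manifold $Q\times S^k$, and fixes $\beta$. The first generator is
\[ (y_1,p,v)\longmapsto(y_1+\alpha,\,pA(y_1)^{-1},\,v), \]
and sends $\beta$ to $\beta-\beta'=\beta$. Finally, $\langle x_1,\beta\rangle=1$.

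(3) Here $j=1$. Let $Y'$ be a closed, oriented surface of genus two. Choose in it three
disjoint annuli $U_i\cong S^1\times(-2,2)$, with coordinates $(u_i,w_i)$, such that the
cores of $U_1$ and $U_2$ are dual to linearly independent classes
$\zeta_1,\zeta_2\in H^1(Y')$, and the core of $U_3$ bounds. Over
$\T\times\T\times U_i$, $i=1,2,3$, pull back $V$ by
\[ (\theta_1,y_1,w_1),\qquad(\theta_2,y_2,w_2),\qquad(\theta_2+u_3,y_2,w_3), \]
respectively. These bundles and their $\R^2$-actions are products over $|w_i|\ge1$, so
they extend trivially to an equivariant bundle $W$ of rank $k+2$ over $Y$. Adding the
three relative Euler classes, we find
\[ e(W)=2(\theta_1\zeta_1x_1+\theta_2\zeta_2x_2+\sigma x_2), \]
where $\sigma$ is a generator of $H^2(Y')$. Let $E=S(W)$, and choose $\xi\in H^1(Y')$
with $\zeta_1\xi=0$ and $\zeta_2\xi=\sigma$. In $H^\bullet(E)$, the relation $e(W)\xi=0$
gives $\theta_2\sigma x_2=0$. Then $\theta_2e(W)=0$ gives
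$\theta_1\theta_2\zeta_1x_1=0$.

The fiber $F$ is an $S^{k+1}$-bundle over $T^{2k}\times Y'$, so $\dim F=3k+3$. Its Euler
class $2\sigma x_2$ is nonzero. By the Gysin sequence,
$H^{k+1}(F)\cong H^{k+1}(T^{2k}\times Y')$. On this group $\Z^2$ acts trivially, and
$\zeta_1x_1\ne0$ in it. Apply Lemma \ref{lem.detect}.
\end{proof}

\begin{example}\label{ex.twistor}
Take $k=3$ in Lemma \ref{lem.flow}, and let $E$ be the sphere bundle of
$\Lambda^2_+V$ over $T^4$. The flow makes $\theta:E\to S^1$ a flat bundle with fiber
$T^3\times S^2$. The off-diagonal block of the differential has rank at most two, so
$\lambda_q(n)=O(n^{2/3})$ for all $q$. Thus the holonomy is slow in every degree. But
$p_1(TE)$ is the pullback of $p_1(\Lambda^2_+V)=p_1(V)+2e(V)=2e(V)$, and is nonzero in
real cohomology by the Gysin sequence. Hence no finite cover of $E$ is
$S^1\times T^3\times S^2$. Slow holonomy therefore does not imply virtual triviality.
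\end{example}

\section{Appendix: Cocycles with Slowly Growing Derivatives}

The linear growth rate used in the first proof is a variant of the degree of a cocycle
studied by Fr\k{a}czek \cite{fraczek}.

\begin{proof}[Proof of Lemma \ref{lem.smooth}]
Identify $SU(2)$ with the unit quaternions, and fix a coordinate derivative $\partial$
on $T^3$. The sequence $\|\partial A_n\|_\infty$ is subadditive, so
\[ L(\alpha,A)=\lim_n\frac1n\|\partial A_n\|_\infty
   =\inf_n\frac1n\|\partial A_n\|_\infty \]
is upper semicontinuous on the Baire space $T^3\times C^\infty(T^3,SU(2))$. We show that
each open set $\{L<\eps\}$ is dense. Then $L$ vanishes, for all three coordinates, on a
residual set, and this set meets the open set where $\deg A=1$.

Consider pairs $(\alpha,A)$ such that $\alpha$ has finite order $p$ and $U=A_p$ is
transverse to $\{\pm1\}$. These pairs are dense by parametric transversality, since the
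points $y,y+\alpha,\ldots,y+(p-1)\alpha$ are distinct and $A$ can be varied near one of
them alone. Fix such a pair. The set $\Delta=U^{-1}(\pm1)$ is finite. Choose $h\in\R^3$
with rationally independent coordinates, and $t_i\to0$ such that translation by
$\alpha_i=\alpha+t_ih$ is minimal. Let $U^i$ be the $p$-th product for $(\alpha_i,A)$,
and put $\beta_i=pt_ih$. Then $U^i\to U$ in $C^1$, and
$pL(\alpha_i,A)=L(\beta_i,U^i)$. It suffices to show that this tends to zero along a
subsequence.

For a unit imaginary quaternion $\xi$, the number
$\langle\xi,(U^i_n)^{-1}\partial U^i_n(y)\rangle$ is the $n$-th Birkhoff sum of the
function $\langle\xi,(U^i)^{-1}\partial U^i(y)\rangle$ under the map
\[ (y,\xi)\longmapsto(y+\beta_i,\Ad U^i(y)\,\xi) \]
of $T^3\times S^2$. A limit of the empirical measures of maximizing orbit segments is an
invariant measure for which this function has integral $L(\beta_i,U^i)$. It projects to
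Lebesgue measure on $T^3$. Its fiberwise barycenters form a measurable map
$b_i:T^3\to\R^3$ with $|b_i|\le1$ and
\[ b_i(y+\beta_i)=\Ad U^i(y)\,b_i(y),\qquad
   L(\beta_i,U^i)=\int_{T^3}\langle b_i,(U^i)^{-1}\partial U^i\rangle. \]
Pass to a weak$^*$ limit $b$ of the $b_i$. Then $\Ad(U)b=b$. Off $\Delta$, write
$U=\cos\phi+\bn\sin\phi$ with $0<\phi<\pi$ and $\bn\in S^2$. As $\Ad U$ is a nontrivial
rotation about $\bn$, we have $b=f\bn$ for a bounded function $f$.

The axes $\bn_i$ of $U^i$ converge to $\bn$ in $C^1$ on compact subsets of
$T^3\setminus\Delta$, and
$\langle b_i(y+\beta_i),\bn_i(y)\rangle=\langle b_i(y),\bn_i(y)\rangle$. For a smooth
function $\chi$ supported off $\Delta$ and large $i$, this gives
\[ \int\big\langle b_i(y),(\chi\bn_i)(y-\beta_i)-(\chi\bn_i)(y)\big\rangle\,dy=0. \]
Dividing by $pt_i$ and passing to the limit, we get
$0=\int\langle b,\partial_h(\chi\bn)\rangle=\int f\,\partial_h\chi$. A finite subset of
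$T^3$ can be cut off by functions whose gradients are arbitrarily small in $L^1$, so
$\int f\,\partial_h\chi=0$ for all smooth $\chi$. By the choice of $h$, the function $f$
is constant. Finally, $\langle\bn,U^{-1}\partial U\rangle=\partial\phi$, and
$\phi=\operatorname{dist}(1,U)$ is a real valued Lipschitz function on $T^3$. Therefore
$L(\beta_i,U^i)\to f\int\partial\phi=0$.
\end{proof}

In the second proof, the curvature of $V$ is squeezed into longer and thinner flow boxes.

\begin{proof}[Proof of Lemma \ref{lem.flow}]
Let $O=(-\eps,\eps)^{k+1}\times(-1,1)^j$, where $\eps<1/2$ and
$(2\eps)^{1+1/k}<c_0$. For $\tau\ge0$, define
\[ \iota_\tau:O\to M,\qquad
   \iota_\tau(t,y,w)=\varphi_{e^{k\tau}t}(0,e^{-\tau}y,w). \]
This map is injective. Indeed, if two points have the same image, then
$n=e^{k\tau}(t-t')$ is an integer with $|n|\le2\eps e^{k\tau}$ and
$\operatorname{dist}(n\alpha,\Z^k)\le2\eps e^{-\tau}$. By \eqref{eq.bad}, $n=0$, and then
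the points coincide.

Choose a smooth map $\kappa:O\to S^l$ of degree one which is constant outside a compact
set. Let $\psi_\tau:M\to S^l$ be $\kappa\circ\iota_\tau^{-1}$, extended by this constant.
The $\psi_\tau$ form a smooth map on $[0,\infty)\times M$. Pull back $TS^l$ with its
Levi-Civita connection, and denote the curvature by $R$. Parallel transport in the
$\tau$-direction identifies all the bundles $\psi_\tau^*TS^l$ with $V=\psi_0^*TS^l$. We
obtain metric connections $\nabla^\tau$ on $V$ with
\begin{equation}\label{eq.variation}
 \frac{d}{d\tau}\nabla^\tau_Y=R(\partial_\tau,Y).
\end{equation}
Here and below, $Y$ runs through the commuting frame consisting of the generator $Z$ of
$\varphi_t$, the fields $\partial_{y_i}$ and, if $j=1$, $\partial_w$.

In the coordinates $(t,y,w)\in O$, the fields $Z,\partial_{y_i},\partial_w$ become
coordinate fields multiplied by $e^{-k\tau}$, $e^\tau$ and $1$, respectively. The field
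$\partial_\tau$ projects to the field $(-kt,y,0)$ on $O$, which is independent of $\tau$.
Since the curvature is pulled back from $O$, we conclude that for every $i\ge0$,
\begin{gather*}
 |(\nabla^\tau)^iR(\partial_\tau,Y)|\le C_ie^{(i+1)\tau},\qquad
 |(\nabla^\tau)^iR(\partial_\tau,Z)|\le C_ie^{(i-k)\tau},\\
 |R(Z,Y)|\le Ce^{(1-k)\tau}.
\end{gather*}
We claim that in the $C^i$-norms defined by $\nabla^0$,
\begin{equation}\label{eq.norms}
 \|\nabla^\tau-\nabla^0\|_{C^i}\le C_ie^{(i+1)\tau},\qquad
 \|R(\partial_\tau,Z)\|_{C^i}\le C_ie^{(i-k)\tau}.
\end{equation}
Assume the first estimate in all orders less than $i$. Substitute
$\nabla^0=\nabla^\tau-(\nabla^\tau-\nabla^0)$ in a derivative of order at most $i$. By the
Leibniz rule, each differentiation still costs at most a factor $Ce^\tau$. This gives the
second estimate in order $i$, as well as
$\|R(\partial_\tau,Y)\|_{C^i}\le C_ie^{(i+1)\tau}$. Integrating \eqref{eq.variation}
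gives the first estimate in order $i$, and the claim follows by induction.

By \eqref{eq.norms}, the integral in
\[ \nabla^\infty_Z=\nabla^0_Z+\int_0^\infty R(\partial_\tau,Z)\,d\tau \]
converges in $C^{k-1}$. Let $\Phi_t$ be parallel transport by $\nabla_Z^\infty$ along the
orbits of $\varphi_t$. This is a $C^{k-1}$ flow of isometric bundle automorphisms. If
$j=1$, it is the product lift over $|w|\ge1$, where all $\psi_\tau$ are constant.

To estimate its derivative, fix $t$ and choose $\tau$ with $e^{k\tau}=1+|t|$. Put
$W=\nabla_Z^\infty-\nabla_Z^\tau$. Since $k\ge2$, \eqref{eq.variation} and
\eqref{eq.norms} give
\[ |W|\le Ce^{-k\tau},\qquad|\nabla^\tau W|\le Ce^{(1-k)\tau}. \]
The $C^1$ metric connection $\nabla'=\nabla^\tau+W\,d\theta$ satisfies
$\nabla'_Z=\nabla^\infty_Z$. For $Y\ne Z$, its curvature is
\[ R'(Z,Y)=R(Z,Y)-\nabla^\tau_YW=O(e^{(1-k)\tau}). \]
As $[Z,Y]=0$, the variation formula for parallel transport gives, for every $Y$ in the
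frame,
\[ |\nabla'_Y\Phi_t|\le|t|\,\sup|R'(Z,Y)|\le Ce^\tau. \]
Moreover, $|\nabla'-\nabla^0|\le Ce^\tau$ by \eqref{eq.norms}. Hence
$|\nabla^0\Phi_t|\le Ce^\tau=C(1+|t|)^{1/k}$.
\end{proof}

\end{document}
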